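\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Omo}{\Omega_{\mathrm{out}}}
\newcommand{\Omi}{\Omega_{\mathrm{in}}}
\newcommand{\ho}{h_{\mathrm{out}}}
\newcommand{\hi}{h_{\mathrm{in}}}
\newcommand{\fo}{f_{\mathrm{out}}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}_{\mathrm{out}}}
\newcommand{\Ei}{\mathcal{E}_{\mathrm{in}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dsi}{\,\mathrm{d}\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
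\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{The Hersch--Weinberger inequality\\ without convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-7ex}

\begin{abstract}
We prove that the concentric spherical shell is the only maximizer of the first Robin eigenvalue in a class of domains in $\R^N$, $N\ge3$, with any number of holes of any shape and topology. The constraints involve the volume, the inner and outer perimeters, and the integral of $H_+^q$ over the inner boundary, where $H$ is the mean curvature. Here $q=1$ if $N\le4$ or if the holes are convex, and $q=(2N-2)/(N+2)$ otherwise. The outer domain only has to be outward minimizing, or mean convex when $N=3$. This extends a theorem of \textsc{Anoop, Bobkov, Ghosh \& Pochinka}, in which both boundaries are convex and the mean width of the hole is prescribed. We also show that the perimeter of the hole cannot replace the curvature integral, even for ellipsoids, which answers a question of \textsc{Della Pietra \& Piscitelli}. The main tool is a flow which combines the method of parallels with the inverse mean curvature flow.
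\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N\ge3$ and $\theta\in(0,1)$. We consider connected open sets of the form
\[
\Om=\Omo\setminus\overline{\Omi}\subset\R^N,
\]
where $\Omo$ and $\Omi$ are nonempty bounded open sets of class $C^{2,\theta}$ and $\overline{\Omi}\subset\Omo$. The set $\Omi$ may be disconnected, and its components are called \textit{holes}. Given $\hi\in(0,+\infty]$ and $\ho\in[0,+\infty]$, we study the problem
\begin{equation}\tag{$\mathcal{RR}$}\label{eq:RR}
\left\{\begin{aligned}
-\Delta u&=\lambda u &&\text{in } \Om,\\
\pa_\nu u+\hi u&=0 &&\text{on } \pa\Omi,\\
\pa_\nu u+\ho u&=0 &&\text{on } \pa\Omo,
\end{aligned}\right.
\end{equation}
in which $\nu$ is the exterior normal of $\Om$, and an infinite parameter means the Dirichlet condition. Its first eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda_1(\Om)=\min_{v\in\widetilde H^1(\Om)\setminus\{0\}}
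\frac{\int_\Om|\nabla v|^2\dx+\hi\int_{\pa\Omi}v^2\dsi+\ho\int_{\pa\Omo}v^2\dsi}{\int_\Om v^2\dx}.
\end{equation}
Here $\widetilde H^1(\Om)$ consists of the functions in $H^1(\Om)$ vanishing on the Dirichlet part of $\pa\Om$, and $\infty\cdot0:=0$.

We write $|\cdot|$ for both volume and surface area, $\Per$ for the distributional perimeter, and $B_r$ for the open ball of radius $r$ about the origin. The mean curvature $H$ of the boundary of a set is the sum of its principal curvatures, with the sign for which $H=(N-1)/r$ on $\pa B_r$. We put $H_+=\max\{H,0\}$.

\medskip
Our subject is the \textit{Hersch--Weinberger inequality}
\begin{equation}\label{eq:HW}
\lambda_1(\Omo\setminus\overline{\Omi})\le\lambda_1(B_\beta\setminus\overline{B_\alpha}).
\end{equation}
For doubly connected planar domains with the same area and boundary lengths as the annulus, \textsc{Hersch} \cite{Hersch} proved it under Dirichlet conditions. He split $\Om$ along the \textit{effectless cut} of \textsc{Weinberger} \cite{Wein} and estimated each piece by the method of parallels, cf.\ \textsc{Payne \& Weinberger} \cite{PW}. Robin conditions were treated in \cite{ABG}. No convexity is needed in the plane.

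For $N\ge3$, the case $\hi=0$ was studied in \cite{AA,PPT,AG} for convex $\Omo$ of given perimeter. The case $\ho=0$ was studied in \cite{AA} for a spherical hole, and in \cite{DP,AG} for a convex hole with given quermassintegral $W_{N-1}$, that is, with given mean width. \textsc{Della Pietra \& Piscitelli} \cite{DP} asked whether one may prescribe the perimeter of the hole instead; see also \cite[Section~6]{AG} and \cite[Remark~5.1]{ABGP}. Problems with two nonzero parameters were considered in \cite{GP,AGG}. The most general result we know is due to \textsc{Anoop, Bobkov, Ghosh \& Pochinka} \cite[Theorem~1.1]{ABGP}. It gives \eqref{eq:HW} for $\hi,\ho\in(0,+\infty]$ in the class $\mathcal K^N_{\alpha,\beta}$ of domains such that
\begin{equation}\label{eq:K}
\Omi,\Omo\text{ are convex},\quad W_{N-1}(\Omi)=W_{N-1}(B_\alpha),\quad
|\pa\Omo|=|\pa B_\beta|,\quad |\Om|\ge|B_\beta\setminus\overline{B_\alpha}|.
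\end{equation}

We remove the convexity of both sets, weaken the constraint on a convex hole as far as the scale of quermassintegrals allows, and determine the case of equality. Recall that a bounded set $D$ is \textit{outward minimizing} if $\Per(D)\le\Per(F)$ for all bounded $F\supset D$. Such a set of class $C^2$ is \textit{mean convex}, that is, $H\ge0$ on $\pa D$. For $\beta>\alpha>0$ and $q\ge1$, let $\mathcal M^{N,q}_{\alpha,\beta}$ be the class of domains satisfying
\begin{enumerate}[label=(\textbf{H\arabic*})]
\item\label{H1} $|\pa\Omi|\le|\pa B_\alpha|$ and $\int_{\pa\Omi}H_+^q\dsi\le\int_{\pa B_\alpha}H^q\dsi$;
\item\label{H2} $|\Om|\ge|B_\beta\setminus\overline{B_\alpha}|$;
\item\label{H3} $|\pa\Omo|\le|\pa B_\beta|$, and $\Omo$ is outward minimizing, or $N=3$ and $\Omo$ is mean convex.
\end{enumerate}
By H\"older's inequality, this class is largest for $q=1$. Set
\[
q_N=\max\Big\{1,\ \frac{2N-2}{N+2}\Big\},\qquad\text{so that}\quad q_3=q_4=1,\quad q_5=\frac87,\quad q_N<2 .
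\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge3$, $\hi,\ho\in(0,+\infty]$, and $\Om\in\mathcal M^{N,q}_{\alpha,\beta}$, where either
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{case1} $q=q_N$, or
\item\label{case2} $q=1$ and every hole is convex.
\end{enumerate}
Then \eqref{eq:HW} holds. Equality occurs if and only if $\Om$ is a translate of $B_\beta\setminus\overline{B_\alpha}$.
\end{theorem}

Case \ref{case1} places no restriction on the number, shape or topology of the holes. Case \ref{case2} covers $\mathcal K^N_{\alpha,\beta}$ and allows $W_2$ in place of $W_{N-1}$; see Section~\ref{sec:members}. With the Neumann condition on $\pa\Omo$, the outer domain may be arbitrary.

\begin{theorem}\label{thm:RN}
Let $N\ge3$, $\hi\in(0,+\infty]$, and $\ho=0$. If $\Om$ satisfies \ref{H1} and \ref{H2}, with $q$ as in \ref{case1} or \ref{case2}, then \eqref{eq:HW} holds.
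\end{theorem}

The curvature constraint cannot be omitted, even for convex holes. In particular, the question from \cite{DP} has a negative answer.

\begin{theorem}\label{thm:counter}
Let $N\ge3$, $\hi\in(0,+\infty]$, and $\ho\in[0,+\infty]$. There exist $\beta>\alpha>0$ and an ellipsoid $\Omi$ such that $\Om=B_\beta\setminus\overline{\Omi}$ satisfies
\[
|\pa\Omi|=|\pa B_\alpha|,\qquad |\Om|\ge|B_\beta\setminus\overline{B_\alpha}|,\qquad
\lambda_1(\Om)>\lambda_1(B_\beta\setminus\overline{B_\alpha}).
\]
If $\ho=0$, then also $\lambda_1(\Om)>\lambda_1(B_{\beta'}\setminus\overline{B_\alpha})$, where $|B_{\beta'}\setminus\overline{B_\alpha}|=|\Om|$.
\end{theorem}

Thus, in \eqref{eq:K}, one may replace $W_{N-1}$ by $W_j$ with $1\le j\le N-1$ exactly when $j\ge2$. Proposition~\ref{prop:ice} shows that some geometric assumption on $\Omo$ is also necessary in Theorem~\ref{thm:main}. We do not know whether $q=1$ suffices for nonconvex holes when $N\ge5$; see Remark~\ref{rem:open}.

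\medskip
Our proof does not cut the domain and does not use the gradient flow of the eigenfunction. We build one test function for the holes and one for the outer boundary, and take their minimum. The main work concerns the holes. There the level sets of the test function move, approximately, with normal speed $1/(p(t)+H_+)$, where $p$ is determined by the eigenfunction of the shell. This is a parallel motion where $H\le0$, and it resembles the inverse mean curvature flow where $H$ is large.

Several ideas come from earlier work. The elliptic regularization is modelled on that of \textsc{Huisken \& Ilmanen} \cite{HI}, and a flow with the related speed $1/(H+P)$ was studied by \textsc{Moore} \cite{Moore}. Capacity was estimated along the inverse mean curvature flow in \cite{BM,FS}. For convex sets, \textsc{van den Berg} \cite{vdB} bounded it by the total mean curvature using parallel bodies, and our treatment of case \ref{case2} is in the same spirit. The perimeter bound needed at the outer boundary was obtained for strictly outward minimizing sets by \textsc{Zhao} \cite[Proposition~2.4]{Zhao}, in work on negative Robin parameters. We give a different proof which also covers mean convex sets in $\R^3$. That last case, and no other, relies on the recent preprint \cite{FM}.

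\medskip
Section~\ref{sec:class} describes the admissible class and contains the counterexamples. Theorems~\ref{thm:main} and~\ref{thm:RN} are proved in Section~\ref{sec:proof}. Section~\ref{sec:final} collects remarks and open questions.

\section{On the admissible class of domains}\label{sec:class}

From now on, $n=N-1$ and $\omega=|\pa B_1|=N|B_1|$. The quermassintegrals of a bounded convex domain $K$ are defined by the Steiner formula
$|K+B_s|=\sum_{j=0}^N\binom Nj W_j(K)s^j$. They satisfy
\[
W_1(K)=\frac{|\pa K|}{N},\qquad W_2(K)=\frac1{Nn}\int_{\pa K}H\dsi,\qquad
\frac{\mathrm d}{\mathrm ds}W_j(K+B_s)=(N-j)W_{j+1}(K+B_s),
\]
where the second formula assumes that $K$ is of class $C^2$. For $j\le N-1$, let $r_j(K)$ be the radius of the ball having the same $W_j$ as $K$, so that $W_j(K)=|B_1|\,r_j(K)^{N-j}$. The Alexandrov--Fenchel inequalities \cite[Sections~7.3 and~7.4]{Schneider} give
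\begin{equation}\label{eq:AF}
W_1(K)W_3(K)\le W_2(K)^2,\qquad r_1(K)\le r_2(K)\le\dots\le r_{N-1}(K).
\end{equation}
Moreover, $r_1(K)=r_{N-1}(K)$ only for balls.

We also need the \textit{Minkowski inequality}
\begin{equation}\label{eq:Mink}
\int_{\pa E}H\dsi\ge n\,\omega^{1/n}|\pa E|^{(n-1)/n}
\end{equation}
for a bounded open set $E\subset\R^N$ with smooth boundary. It holds if $E$ is outward minimizing; see \cite[Corollary~1.3]{AFM}, where it is attributed to \textsc{Huisken}. It also holds if $N=3$ and $E$ is mean convex \cite[Corollary~1.2]{FM}; see also \cite{LL}.

\subsection{Members of \texorpdfstring{$\mathcal M^{N,q}_{\alpha,\beta}$}{M}}\label{sec:members}

\noindent\textbf{Convex holes.} If the holes $K_1,\dots,K_l$ are convex, then by \eqref{eq:AF} condition \ref{H1} with $q=1$ is equivalent to
\begin{equation}\label{eq:sum}
\sum_{i=1}^l r_2(K_i)^{N-2}\le\alpha^{N-2}.
\end{equation}
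Since $r_2\le r_{N-1}$ and convex sets are outward minimizing, we have $\mathcal K^N_{\alpha,\beta}\subset\mathcal M^{N,1}_{\alpha,\beta}$. For $N\ge4$ the gain can be large even with one hole: if an ellipsoid shrinks to a segment, then $r_2\to0$, while $r_{N-1}$ stays bounded away from zero.

\smallskip
\noindent\textbf{Arbitrary holes.} For $q<n$, every $\Omi$ satisfies \ref{H1} with a suitable $\alpha$. The isoperimetric inequality then gives $|\Omi|\le|B_\alpha|$. Hence $B_\beta\setminus\overline{\Omi}$, if connected, belongs to $\mathcal M^{N,q}_{\alpha,\beta}$ whenever $\beta>\alpha$ and $\overline{\Omi}\subset B_\beta$. Unless $\Omi$ is a ball of radius $\alpha$, the inequality in \ref{H2} is strict. One can then replace $B_\beta$ by any nearby domain satisfying \ref{H3}.

\subsection{Counterexamples outside the class}\label{sec:counter}

If we display the parameters, then $\lambda_1(s\Om;\hi,\ho)=s^{-2}\lambda_1(\Om;s\hi,s\ho)$. Robin eigenvalues converge to Dirichlet ones as the parameters tend to $+\infty$. Therefore, a counterexample with Dirichlet conditions yields, after a large dilation, a counterexample for any given positive parameters.

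\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We may assume that $\hi=+\infty$ and $\ho\in\{0,+\infty\}$. Take $\beta=1$, and let $\Omi$ be the ellipsoid centered at the origin with $N-2$ semiaxes equal to $1/2$ and two equal to a small $\delta$. Define $\alpha$ by $|\pa B_\alpha|=|\pa\Omi|$. Then $\alpha^{N-1}\le C\delta$, and the volume inequality follows from the isoperimetric inequality. Here and below in this proof, $c,C>0$ depend only on $N$.

Let $(\lambda_0,u_0)$ be the first eigenpair of $B_1$ with the parameter $\ho$, where $u_0>0$ and $\|u_0\|_2=1$. Testing with $\chi u_0$, where $\chi=\min\{1,|x|/\alpha-1\}$, we get
\[
\lambda_1(B_1\setminus\overline{B_\alpha})-\lambda_0
\le\frac{\int_{B_1\setminus B_\alpha}u_0^2|\nabla\chi|^2\dx}{\int_{B_1\setminus B_\alpha}u_0^2\chi^2\dx}
\le C\alpha^{N-2}\le C\delta^{1/2}.
\]
Suppose that $\lambda_1(\Om)\le\lambda_1(B_1\setminus\overline{B_\alpha})$. Extend the $L^2$-normalized first eigenfunction of $\Om$ by zero to $B_1$, and write it as $\tau u_0+\psi$ with $\psi\perp u_0$ in $L^2(B_1)$. The spectral gap of $B_1$ gives
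\begin{equation}\label{eq:gap}
c\|\psi\|_{H^1(B_1)}^2\le\int_{B_1}\big(|\nabla\psi|^2-\lambda_0\psi^2\big)\dx=\lambda_1(\Om)-\lambda_0\le C\delta^{1/2}.
\end{equation}
For small $\delta$ it follows that $|\tau|\ge1/2$, and so $|\psi|=|\tau|u_0\ge c$ in $\Omi$. For $x'\in\R^{N-2}$ with $|x'|<1/4$, the two-dimensional slice of $\Omi$ over $x'$ contains the disk of radius $\delta/2$. We apply the embedding $H^1\subset L^{16}$ in the concentric disk of radius $1/2$ and integrate in $x'$. This gives $\|\psi\|^2_{H^1(B_1)}\ge c\delta^{1/4}$, which contradicts \eqref{eq:gap} for small $\delta$.

For the last assertion, note that $\beta'\ge\beta$. Hence $\lambda_1(B_{\beta'}\setminus\overline{B_\alpha})\le\lambda_1(B_\beta\setminus\overline{B_\alpha})$ by Theorem~\ref{thm:RN}.
\end{proof}

The next example is a version of the crushed ice construction \cite{RT}.

\begin{proposition}\label{prop:ice}
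Let $N\ge3$ and $\hi,\ho\in(0,+\infty]$. There is a domain $\Om$, with $\Omi$ a ball, which satisfies \ref{H1} for all $q\in[1,2]$, \ref{H2}, and $|\pa\Omo|\le|\pa B_\beta|$, but violates \eqref{eq:HW}.
\end{proposition}

\begin{proof}
We may assume that $\hi=\ho=+\infty$. Fix $\beta>\alpha$, put $\Omi=B_{\alpha/2}$, and choose $\beta'\in(\alpha,\beta)$ so that $\Om_0=B_{\beta'}\setminus\overline{\Omi}$ has larger volume than $B_\beta\setminus\overline{B_\alpha}$. Fix $s$ with $\frac N{N-1}<s<\frac N{N-2}$, and let $\ell>0$ be small. Remove from $\Om_0$ the closed balls of radius $\rho=\ell^s$ centered at those points of $\ell\mathbb Z^N\cap\Om_0$ whose distance to $\pa\Om_0$ exceeds $\ell$. Join these balls to the exterior of $B_{\beta'}$ by disjoint tubes of negligible area and volume, round off the edges, and call the result $\Om$.

The added area is $O(\ell^{-N}\rho^{N-1})\to0$ as $\ell\to0$, and the removed volume also tends to zero. So the constraints hold for small $\ell$. Every cube $Q$ of side $C\ell$ contains a ball of radius $\rho$ disjoint from $\Om$. For $u\in H_0^1(\Om)$, the Sobolev--Poincar\'e inequality therefore gives $\int_Qu^2\dx\le C'\ell^N\rho^{2-N}\int_Q|\nabla u|^2\dx$. Summing over a tiling, we get $\lambda_1(\Om)\ge\ell^{-N}\rho^{N-2}/C'\to+\infty$.
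\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:RN}}\label{sec:proof}

Let $\hi\in(0,+\infty]$ and $\ho\in[0,+\infty]$. Put $\A=B_\beta\setminus\overline{B_\alpha}$ and $\lambda=\lambda_1(\A)>0$. Let $\phi(|x|)$ be the positive first eigenfunction of $\A$, normalized by $\max\phi=1$. Since
\begin{equation}\label{eq:ode}
(r^n\phi')'=-\lambda r^n\phi<0\quad\text{in }(\alpha,\beta)
\end{equation}
and $\phi'(\alpha)>0\ge\phi'(\beta)$, there is a unique $R\in(\alpha,\beta]$ with $\phi'(R)=0$. We have $\phi(R)=1$, $\phi'>0$ in $[\alpha,R)$, and $\phi'<0$ in $(R,\beta]$. Also, $R=\beta$ exactly when $\ho=0$.

For a function $f$ with values in $[0,1]$ and an open set $U$, define
\[
\En(f,U)=\int_U\big(|\nabla f|^2+\lambda(1-f^2)\big)\dx.
\]
The integrand is nonnegative, and
\begin{equation}\label{eq:minmax}
\En(\min\{f,g\},U)+\En(\max\{f,g\},U)=\En(f,U)+\En(g,U).
\end{equation}
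Write $V=\lambda(1-\phi^2)$ and
\[
\Ei=\omega\int_\alpha^R(\phi'^2+V)r^n\dd r,\qquad \Eo=\omega\int_R^\beta(\phi'^2+V)r^n\dd r .
\]
Since $\phi$ attains the minimum in \eqref{eq:lambda} for $\A$, we have
\begin{equation}\label{eq:shell}
\Ei+\Eo+\hi\phi(\alpha)^2|\pa B_\alpha|+\ho\phi(\beta)^2|\pa B_\beta|=\lambda|\A|.
\end{equation}

In Sections~\ref{sec:flow}--\ref{sec:inner} we construct a function equal to $\phi(\alpha)$ on $\pa\Omi$ with energy at most $\Ei$. In Section~\ref{sec:outer} we construct one equal to $\phi(\beta)$ on $\pa\Omo$ with energy at most $\Eo$. They are combined in Section~\ref{sec:end}.

\subsection{Approximation by a curvature flow}\label{sec:flow}

The next proposition reduces an energy estimate outside an arbitrary set to an inequality between functions of one variable. A dot denotes the derivative in $t$.

\begin{proposition}\label{prop:flow}
Let $K\subset\R^N$ be a bounded open set of class $C^{2,\theta}$ with connected exterior, and let $q\in[1,2]$ and $T>0$. Let $p,a,b,J,V\in C^\infty([0,T])$ be positive functions such that
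\begin{equation}\label{eq:HJ}
J(p+s)^2+V+(\dot a+\dot b s^q)(p+s)+as+\Big(1-\frac qn\Big)bs^{q+1}\le0
\end{equation}
for all $t\in[0,T]$ and $s\ge0$. Then, for any $T'\in(0,T)$ and $\eta>0$, there is a Lipschitz function $w\ge0$ on $\R^N\setminus K$ such that $w=0$ on $\pa K$ and
\[
\int_{\{w<T'\}}\big(J(w)|\nabla w|^2+V(w)\big)\dx\le a(0)|\pa K|+b(0)\int_{\pa K}H_+^q\dsi+\eta .
\]
\end{proposition}

\begin{proof}
Extend $p$ smoothly to $\R$ so that $0<p_0\le p\le p_1$ and $|\dot p|\le p_1$ for some constants $p_0,p_1$. Fix $k\ge1$ such that
\begin{equation}\label{eq:k}
V\le kap .
\end{equation}
Take a smooth nonincreasing function $\zeta\ge0$ which equals $1$ on $[0,T']$ and vanishes near $T$. Multiply $a,b,J,V$ by $\zeta$ and extend them by zero to $[T,+\infty)$. This preserves \eqref{eq:k}. It also preserves \eqref{eq:HJ}, because the additional term $\dot\zeta\,(a+bs^q)(p+s)$ is nonpositive. We keep the same names for the new functions, which are nonnegative.

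Let $\Theta(s)=s$ for $s\ge0$ and $\Theta(s)=ks$ for $s\le0$. Choose $L_0$ with $\overline K\subset B_{L_0}$, and set $L=L_0+2T/p_0$ and $U=B_L\setminus\overline K$. For $0<\eps<p_0/2$ and a function $w$, we write
\[
v=\sqrt{\eps^2+|\nabla w|^2},\qquad z=\frac{\nabla w}{v},\qquad m=\dv z,\qquad \mathsf P=\mathrm{Id}-z\otimes z .
\]
The matrix $\mathsf P$ is positive definite, and
\begin{equation}\label{eq:ident}
Dz=v^{-1}\mathsf P\,D^2w,\qquad (Dz)z=v^{-1}\mathsf P\,\nabla v,\qquad
\dv\big((Dz)z\big)=\tr\big((Dz)^2\big)+z\cdot\nabla m,
\end{equation}
the last identity being valid where $w$ is $C^3$. Note that $Dz$ is similar to the symmetric matrix $\mathsf S=v^{-1}\mathsf P^{1/2}D^2w\,\mathsf P^{1/2}$, whose trace is $m$.

\smallskip
\noindent\textbf{Step 1: the regularized problem.} We claim that the problem
\begin{equation}\label{eq:reg}
m=\Theta\big(v-p(w)\big)\ \text{ in }U,\qquad w=0\ \text{ on }\pa K,\qquad w=T\ \text{ on }\pa B_L
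\end{equation}
has a solution $0\le w\in C^2(\overline U)$ with $v\le C_1$, where $C_1$ does not depend on $\eps$.

For $\tau\in(0,1]$, consider \eqref{eq:reg} with $p_\tau=(1-\tau)\eps+\tau p$ in place of $p$ and $\tau T$ in place of $T$. Let $w\in C^2(\overline U)$ be a solution.

If $\ell$ is affine and $|\nabla\ell|\le\tau p_0/2$, then $w-\ell$ has no interior minimum. Indeed, at such a point $D^2w\ge0$, so that $m\ge0$. But there $v\le\eps+\tau p_0/2<p_\tau(w)$, so that $m<0$. Taking $\ell=0$ and $\ell=\frac12\tau p_0(x\cdot e-L_0)$ for unit vectors $e$, we get
\[
w\ge\tfrac12\tau p_0(|x|-L_0)_+\quad\text{in }\overline U,\qquad\text{with equality on }\pa U.
\]
Next, choose $\rho>0$ so that each $y\in\pa U$ lies on the boundary of a ball of radius $\rho$ disjoint from $U$, and let $y_0$ be its center. Put $C_0=p_1+n/\rho+1$ and $\overline w(x)=w(y)+C_0(|x-y_0|-\rho)$. Then $w\le\overline w$ on $\pa U$, since $C_0(L-L_0)\ge T$. At an interior maximum of $w-\overline w$ we would have $m\le n/\rho$ by comparing the Hessians, and $m\ge C_0-p_1>n/\rho$ by the equation. Hence $w\le\overline w$ in $U$. These barriers bound $w$ and give $|\nabla w|\le C_0$ on $\pa U$.

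Suppose that $v$ has an interior maximum larger than $p_1$. Near this point $m=v-p_\tau(w)$, so $w$ is smooth there. At the point itself we have
\[
\dv(v^{-1}\mathsf P\nabla v)\le0,\qquad z\cdot\nabla m\ge-p_1v,\qquad \tr(\mathsf S^2)\ge m^2/N.
\]
By \eqref{eq:ident}, $(v-p_1)^2\le Np_1v$. Thus $v\le C_1$ in $\overline U$, uniformly in $\tau$ and $\eps$. For fixed $\eps$, the global H\"older estimate for the gradient \cite[Theorem~13.7]{GT} now bounds $w$ in $C^{1,\vartheta}(\overline U)$ for some $\vartheta\in(0,\theta]$, uniformly in $\tau$.

Given $u\in C^{1,\vartheta}(\overline U)$ and $\tau\in[0,1]$, let $\mathcal T(u,\tau)$ be the solution $w$ of the linear equation
\[
v_u^{-1}\tr(\mathsf P_uD^2w)-\frac{\nabla u\cdot\nabla w}{v_u+\eps}=\Theta\big(v_u-p_\tau(u)\big)-(v_u-\eps)
\]
with boundary values $0$ on $\pa K$ and $\tau T$ on $\pa B_L$. Here $v_u$ and $\mathsf P_u$ are computed from $u$. By Schauder theory, $\mathcal T$ is a continuous compact map into $C^{1,\vartheta}(\overline U)$. We have $\mathcal T(\cdot,0)=0$, and for $\tau>0$ the fixed points are exactly the solutions estimated above. The Leray--Schauder theorem \cite[Theorem~11.6]{GT} proves the claim.

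\smallskip
\noindent\textbf{Step 2: a divergence inequality.} Let $w$ solve \eqref{eq:reg}. Fix $\delta>0$ and a smooth convex function $\Phi$ on $\R$ which vanishes in a neighborhood of $(-\infty,0]$ and satisfies
\begin{equation}\label{eq:Phi}
0\le\Phi(s)\le s_+^q\ \text{ on }\R,\qquad |\Phi(s)-s^q|+|s\Phi'(s)-qs^q|\le\delta\ \text{ on }[0,C_1].
\end{equation}
A mollification of a small translate of $s_+^q$ has these properties. Define
\[
X=a(w)z+b(w)Y,\qquad Y=\Phi(m)z-\Phi'(m)(Dz)z .
\]
In the open set $U_+=\{m>0\}$ we have $m=v-p(w)$, and $w$ is smooth. The field $Y$ vanishes near every other point of $U$. Hence $X\in C^1(U)\cap C(\overline U)$. By \eqref{eq:ident}, in $U_+$ we have
\begin{equation}\label{eq:divY}
\dv Y=\Phi(m)m-\Phi'(m)\tr(\mathsf S^2)-\Phi''(m)\,\nabla m\cdot(Dz)z .
\end{equation}
In particular, $\dv X$ is bounded in $U$.

In $U_+$ we have $v>p_0>2\eps$, so $e=\nabla w/|\nabla w|$ is defined. It is an eigenvector of $\mathsf P$ with eigenvalue $\eps^2/v^2$. Therefore
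\[
\mu:=e\cdot(Dz)e=e\cdot\mathsf Se=\frac{\eps^2}{v(v^2-\eps^2)}\,z\cdot\nabla v,
\qquad \nabla w\cdot(Dz)z=\frac{\eps^2}{v^2}\,z\cdot\nabla v .
\]
The block of $\mathsf S$ on $e^\perp$ has size $n$ and trace $m-\mu$. Using this and the positivity of $\mathsf P$, we obtain
\begin{gather*}
\tr(\mathsf S^2)\ge\frac{(m-\mu)^2}{n}\ge\frac{m^2-2m\mu}{n},\\
\nabla m\cdot(Dz)z=v^{-1}\nabla v\cdot\mathsf P\nabla v-\dot p\,\nabla w\cdot(Dz)z\ge-\dot p\,\frac{\eps^2}{v^2}\,z\cdot\nabla v .
\end{gather*}
We insert these bounds into \eqref{eq:divY}, and use $|\nabla w|\le v$ and $|z\cdot\nabla w-v|\le\eps$. This gives, in all of $U$,
\begin{equation}\label{eq:main}
J|\nabla w|^2+V+\dv X\le\mathcal H+C\eps+\eps^2\Lambda(w,v)\,z\cdot\nabla v,
\end{equation}
where the coefficients are evaluated at $w$, and
\begin{align*}
\mathcal H&=Jv^2+V+\big(\dot a+\dot b\,\Phi(m)\big)v+am+b\Big(\Phi(m)m-\frac1n\Phi'(m)m^2\Big),\\
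\Lambda(t,s)&=\frac{2b\,(s-p)\Phi'(s-p)}{ns(s^2-\eps^2)}+\frac{b\dot p\,\Phi''(s-p)-\dot b\,\Phi'(s-p)}{s^2}\quad\text{for } s>p(t).
\end{align*}
We set $\Lambda(t,s)=0$ for $s\le p(t)$. Here and below, $C$ is independent of $\eps$ and $\Phi$, while $C_\Phi$ is independent of $\eps$.

We claim that $\mathcal H\le C\delta$. In $U_+$ we have $v=p+m$, and the claim follows from \eqref{eq:HJ} and \eqref{eq:Phi}. Outside $U_+$ we have $0<v\le p$ and
\[
\mathcal H=Jv^2+V+\dot av+ka(v-p).
\]
This expression is convex in $v$. It is nonpositive at $v=0$ by \eqref{eq:k}, and at $v=p$ by \eqref{eq:HJ} with $s=0$. So $\mathcal H\le0$ there.

To treat the last term in \eqref{eq:main}, let $Q(t,s)=\int_0^s\Lambda(t,s')\dd s'$. This function is smooth, and $|Q|+|\dot Q|\le C_\Phi$ for $s\le C_1$. We have
\[
\Lambda(w,v)\,z\cdot\nabla v=\dv\big(Q(w,v)z\big)-Q(w,v)\,m-\dot Q(w,v)\,z\cdot\nabla w .
\]
Since $|z|\le1$ and $|m|+|\nabla w|\le C$, the integral of this expression over $U$ is at most $C_\Phi$.

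\smallskip
\noindent\textbf{Step 3: the boundary term.} The field $X$ vanishes on $\pa B_L$. Let $\nu_K$ be the exterior normal of $K$. On $\pa K$ we have $z=|z|\nu_K$, so the tangential divergence of $z$ is $|z|H$. At the points of $\pa K$ where $m>0$, this says that $m-\mu=|z|H$. By the convexity of $\Phi$,
\[
Y\cdot\nu_K=|z|\big(\Phi(m)+\Phi'(m)(|z|H-m)\big)\le|z|\,\Phi(|z|H)\le H_+^q .
\]
At the other points of $\pa K$ we have $Y=0$. Integrating \eqref{eq:main} over $U$, we conclude that
\[
\int_U\big(J(w)|\nabla w|^2+V(w)\big)\dx\le a(0)|\pa K|+b(0)\int_{\pa K}H_+^q\dsi+C\delta+C\eps+C_\Phi\eps^2 .
\]
It remains to choose first $\delta$ and then $\eps$ small, and to extend $w$ by $T$ outside $B_L$.
\end{proof}

\subsection{Two inequalities for the radial eigenfunction}\label{sec:radial}

In this subsection $q=q_N$, that is, $q=\max\{1,2n/(n+3)\}$. On $[\alpha,R)$ we define
\[
S=\sqrt V,\qquad P=\phi'^2-V,\qquad I(r)=\int_r^RV\rho^n\dd\rho,\qquad G(r)=\int_r^RP\rho^n\dd\rho,\qquad
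\Gamma=\frac{n-q}{q}\,\frac{G}{r^{n+1}} .
\]
By \eqref{eq:ode}, $P'=-2n\phi'^2/r$, and $P$ vanishes at $R$. Hence $P>0$, that is, $\phi'>S>0$. Moreover, $(r^{n+1}P)'=-r^n\big((n-1)P+2nV\big)$, and so
\begin{equation}\label{eq:poh}
r^{n+1}P=(n-1)G+2nI .
\end{equation}
The value of $q_N$ comes from the following lemma.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma\le(\phi'-S)^2$ in $[\alpha,R)$.
\end{lemma}

\begin{proof}
Put $\varkappa=\max\{1,(n-1)/2\}$. In $(\alpha,R)$, let
\[
y=\frac{\phi'}{S},\qquad \tau=\frac{S}{\lambda r\phi},\qquad Z=y-1-\varkappa\tau .
\]
From \eqref{eq:ode} and $S'=-\lambda\phi y$ we get
\[
ry'=-ny+\frac{y^2-1}{\tau},\qquad r\tau'=-y-\tau-r\tau\frac{\phi'}{\phi}\le-y-\tau .
\]
Wherever $Z>0$, we have $(y^2-1)/\tau>\varkappa(y+1)$, and thus
\[
rZ'>(2\varkappa-n)y+\varkappa+\varkappa\tau\ge-y+1+\varkappa\tau=-Z .
\]
So if $Z$ is positive at some point, then $rZ$ increases from there up to $R$. However, both $\phi'$ and $S$ are asymptotic to $\lambda(R-r)$ as $r\to R$, whence $Z\to0$. We conclude that $Z\le0$, that is, $\lambda r\phi\,(y-1)\le\varkappa S$.

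It follows that $-r(\phi'-S)'=n\phi'-\lambda r\phi\,(y-1)\ge n\phi'-\varkappa S$, and therefore
\[
-\big(r^{n+1}(\phi'-S)^2\big)'\ge r^n(\phi'-S)\big[(n-1)\phi'+(n+1-2\varkappa)S\big].
\]
If $n\le3$, the bracket equals $(n-1)(\phi'+S)$, and $\frac{n-q}{q}=n-1$. If $n>3$, it equals $(n-1)\phi'+2S\ge\frac{n+1}2(\phi'+S)$, and $\frac{n-q}{q}=\frac{n+1}{2}$. In both cases the right-hand side is at least $\frac{n-q}{q}r^nP$. Integration over $(r,R)$ completes the proof.
\end{proof}

We now define the positive functions
\[
a=\frac{2I+(1-1/q)G}{r^n},\qquad b=\frac{r^{q-n}G}{q\,n^q},\qquad c=1-\frac{S}{\phi'}\in(0,1).
\]
Since $2I+G=\int_r^R(\phi'^2+V)\rho^n\dd\rho$, we have
\begin{equation}\label{eq:value}
a(\alpha)|\pa B_\alpha|+b(\alpha)\int_{\pa B_\alpha}H^q\dsi=\omega\big(2I(\alpha)+G(\alpha)\big)=\Ei .
\end{equation}

\begin{lemma}\label{lem:HJ}
Let $r\in[\alpha,R)$, $s\ge0$, and $g=1-c+crs/n$. Then
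\[
\Pi:=\phi'^2g^2+V+(a'+b's^q)g+as+\Big(1-\frac qn\Big)bs^{q+1}\le0 .
\]
\end{lemma}

\begin{proof}
Put $\xi=rs/n$ and $u=\xi-1\ge-1$, so that $g=1+cu$. Using \eqref{eq:poh}, we compute
\[
as=(P-\Gamma)\xi,\qquad \Big(1-\frac qn\Big)bs^{q+1}=\Gamma\xi^{q+1},\qquad
a'+b's^q=-2\phi'^2-\Big(\frac Pq+\Gamma\Big)(\xi^q-1).
\]
With $E=(\xi^q-1)/q-u\ge0$, these identities give
\[
\Pi=\phi'^2c^2u^2-PE+\big(q(1-c)\Gamma-cP\big)\,u(u+E).
\]
Here $u(u+E)\ge0$ and $P=\phi'^2c(2-c)$, while $\Gamma\le\phi'^2c^2$ by Lemma~\ref{lem:Gamma}. Writing $\gamma=(q-1)(1-c)\in[0,1)$, we obtain
\[
\frac{\Pi}{c\,\phi'^2}\le c\gamma u^2-EM,\qquad\text{where}\quad M=2-c+c(1-\gamma)u .
\]
If $q=1$, then $\gamma=E=0$ and we are done. If $1<q<2$, we use Taylor's formula
\[
E=(q-1)u^2\int_0^1(1-\tau)(1+\tau u)^{q-2}\dd\tau .
\]
For $u\le0$ we have $E\ge\frac12(q-1)u^2$ and $M\ge2(1-c)$, so $EM\ge\gamma u^2\ge c\gamma u^2$. For $u>0$, Jensen's and Bernoulli's inequalities give
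\[
E\ge\frac{q-1}{2}\,u^2\Big(1+\frac u3\Big)^{q-2}\ge\frac{(q-1)u^2}{2\big(1+(2-q)u/3\big)} .
\]
Since $1-\gamma\ge2-q$, we also have $M\ge2c(1-c)\big(1+(2-q)u/3\big)$. Again $EM\ge c\gamma u^2$.
\end{proof}

\subsection{The test function for the holes}\label{sec:inner}

Fix a ball $O\supset\overline{\Omo}$ and put $O'=O\setminus\overline{\Omi}$.

\begin{proposition}\label{prop:inner}
Assume \ref{H1}, with $q$ as in case \ref{case1} or \ref{case2} of Theorem~\ref{thm:main}. Then there is $\fin\in H^1(O')$ such that
\[
\phi(\alpha)\le\fin\le1,\qquad \fin=\phi(\alpha)\ \text{ on }\pa\Omi,\qquad \En(\fin,O')\le\Ei .
\]
\end{proposition}

\begin{proof}
\textbf{Case (i).} Introduce the variable $t(r)=\int_\alpha^r\frac{n}{\rho\,c(\rho)}\dd\rho$, with inverse $r(t)$, and put
\[
p=\frac{n(1-c)}{rc},\qquad J=\Big(\frac{rc\,\phi'}{n}\Big)^2=\Big(\frac{\mathrm d}{\mathrm dt}\phi(r(t))\Big)^2 .
\]
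Fix $\alpha<R'<R''<R$, and let $T'=t(R')$ and $T=t(R'')$. As functions of $t$, the quantities $p,a,b,J,V$ are smooth and positive on $[0,T]$. Since $\dot r\,(p+s)=g$, Lemma~\ref{lem:HJ} is exactly \eqref{eq:HJ}. The exterior of $\Omi$ is connected because $\Om$ is connected.

Let $w$ be given by Proposition~\ref{prop:flow} with $K=\Omi$, and set $f=\phi\big(r(\min\{w,T'\})\big)$. Then $\phi(\alpha)\le f\le1$ and $f=\phi(\alpha)$ on $\pa\Omi$. By \ref{H1} and \eqref{eq:value},
\[
\En(f,O')\le\Ei+\eta+V(R')\,|O| .
\]
Let $\eta\to0$ and $R'\to R$, so that $V(R')\to0$. The functions $f$ are bounded in $H^1(O')$, and any weak limit has the required properties.

\smallskip
\textbf{Case (ii).} In view of case (i), we may assume that $N\ge5$. Let $K$ be one of the holes. Put $K_s=K+B_s$ and $\rho(s)=r_2(K_s)$. Differentiating $W_2(K_s)=|B_1|\rho^{N-2}$ and using \eqref{eq:AF}, we find
\[
\rho'=\frac{W_3(K_s)}{|B_1|\rho^{N-3}}\ge1,\qquad
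\rho'\,|\pa K_s|=\frac{NW_1(K_s)W_3(K_s)}{|B_1|\rho^{N-3}}\le\omega\rho^{n}.
\]
By \eqref{eq:sum}, the number $\vartheta=r_2(K)/\alpha$ is at most $1$. Hence $\varrho=\rho/\vartheta$ satisfies
\[
\varrho(0)=\alpha,\qquad \varrho'\ge1,\qquad \varrho'\,|\pa K_s|\le\vartheta^{N-2}\omega\varrho^n .
\]
Define $f_K(x)=\phi\big(\min\{\varrho(\dist(x,K)),R\}\big)$. By the coarea formula,
\[
\En(f_K,\R^N\setminus\overline K)=\int_{\{\varrho<R\}}\big(\phi'(\varrho)^2\varrho'^2+V(\varrho)\big)|\pa K_s|\dd s
\le\int_{\{\varrho<R\}}(\phi'^2+V)(\varrho)\,\varrho'^2|\pa K_s|\dd s\le\vartheta^{N-2}\Ei .
\]
Let $\fin$ be the minimum of the functions $f_K$ over all holes. Then $\En(\fin,O')\le\Ei$ by \eqref{eq:minmax} and \eqref{eq:sum}, and the other properties are clear.
\end{proof}

\subsection{The test function for the outer boundary}\label{sec:outer}

Let $d$ be the signed distance to $\pa\Omo$, positive in $\Omo$. The smoothing in the next proof uses the notion of $p$-plurisubharmonicity from \cite{HL}, with $p=N-1$.

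\begin{lemma}\label{lem:nagy}
Assume \ref{H3}. Then $\Per(\{d>t\})\le\omega(\beta-t)_+^n$ for a.e.\ $t>0$.
\end{lemma}

\begin{proof}
Under either alternative in \ref{H3}, the principal curvatures $\kappa_i$ of $\pa\Omo$ satisfy $\sum_i\kappa_i\ge0$. Fix $k>n\max|\kappa_i|$ and put $\psi=e^{-kd}$. This function is $C^2$ near $\pa\Omo$. At $y\in\pa\Omo$, its Hessian has the eigenvalues $k\kappa_1,\dots,k\kappa_n,k^2$. Any $n$ of them have a nonnegative sum, so $D^2\psi(y)$ has a nonnegative trace on every hyperplane.

Let $x\in\Omo$, and let $y$ be a nearest point of $\pa\Omo$. Since $d$ is $1$-Lipschitz,
\[
\psi(x+\xi)\ge\psi(x)\,\psi(y+\xi)\quad\text{for all }\xi,\qquad\text{with equality at }\xi=0.
\]
Hence the restriction of $\psi$ to any affine hyperplane has, at each point of $\Omo$, a $C^2$ lower support function with nonnegative Laplacian at that point. This restriction is therefore subharmonic in $\Omo$. The standard mollification $\psi_\eps$ inherits the property, so that in $\{d>\eps\}$ we have
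\begin{equation}\label{eq:psh}
\Delta\psi_\eps-e\cdot D^2\psi_\eps\,e\ge0\quad\text{for all unit vectors }e,\qquad\text{and hence}\qquad\Delta\psi_\eps\ge0 .
\end{equation}
Put $d_\eps=-k^{-1}\log\psi_\eps$. Then $|d_\eps-d|\le\eps$, and $|\nabla d_\eps|\le1$ because $|\nabla\psi|\le k\psi$. For a regular value $t>2\eps$ of $d_\eps$, the set $E_t=\{d_\eps>t\}$ is smooth and lies in $\{d\ge t-\eps\}$. By \eqref{eq:psh}, it is mean convex.

Again by \eqref{eq:psh}, the field $\nabla\psi_\eps/\sqrt{\delta^2+|\nabla\psi_\eps|^2}$ has nonnegative divergence in $\{d>\eps\}$. Applying the divergence theorem and letting $\delta\to0$, we get
\begin{equation}\label{eq:calib}
|\pa E_t|\le\Per(F)\quad\text{whenever}\quad E_t\subset F,\ \ \overline F\subset\{d>\eps\}.
\end{equation}
If $\Omo$ is outward minimizing, then so is $E_t$. Indeed, by the submodularity of the perimeter, intersecting a bounded set with a translate of $\overline{\Omo}$ does not increase its perimeter. The set $\{d\ge t-\eps\}$ is a countable intersection of such translates. By lower semicontinuity, $\Per(F\cap\{d\ge t-\eps\})\le\Per(F)$ for every bounded $F\supset E_t$, and \eqref{eq:calib} applies to this intersection. Thus \eqref{eq:Mink} holds for $E_t$ under either alternative in \ref{H3}.

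Define $\rho_\eps(t)$ by $|\pa E_t|=\omega\rho_\eps(t)^n$. The regular values $t>2\eps$ form an open set of full measure in $(2\eps,+\infty)$, and $\rho_\eps$ is nonincreasing on this set by \eqref{eq:calib}. At a regular value with $E_t\ne\varnothing$,
\[
-\frac{\mathrm d}{\mathrm dt}|\pa E_t|=\int_{\pa E_t}\frac{H}{|\nabla d_\eps|}\dsi\ge\int_{\pa E_t}H\dsi\ge n\omega\rho_\eps^{n-1},
\]
that is, $\rho_\eps'\le-1$. Consequently, $\rho_\eps(t)\le(\rho_\eps(s)-t+s)_+$ for regular values $2\eps<s<t$.

Fix a small $s>0$ and let $\eps\to0$ along a sequence. Since $d$ is $C^2$ near $\{d=s\}$, the value $s$ is eventually regular and $|\pa E_s|\to|\{d=s\}|$. For a.e.\ $t>s$, the value $t$ is regular along the whole sequence and $E_t\to\{d>t\}$ in measure. We pass to the limit by lower semicontinuity. Finally we let $s\to0$ and use $|\pa\Omo|\le\omega\beta^n$.
\end{proof}

Define $\fo=\phi(\max\{\beta-d,R\})$ in $\overline{\Omo}$. This function is Lipschitz, $0<\fo\le1$ in $\Omo$, and $\fo=\phi(\beta)$ on $\pa\Omo$. Since $|\nabla d|=1$ a.e., the coarea formula and Lemma~\ref{lem:nagy} give
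\begin{equation}\label{eq:outer}
\En(\fo,\Omo)=\int_0^{\beta-R}(\phi'^2+V)(\beta-t)\,\Per(\{d>t\})\dd t\le\Eo .
\end{equation}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\Om$, put $f=\min\{\fin,\fo\}$ and $g=\max\{\fin,\fo\}$. Then $0\le f\le\phi(\alpha)$ on $\pa\Omi$ and $0\le f\le\phi(\beta)$ on $\pa\Omo$. In particular, $f\in\widetilde H^1(\Om)$. Since $\Eo>0$, we get from \eqref{eq:shell} and \ref{H2} that
\[
\En(\fin,\Om)\le\Ei<\lambda|\Om|=\En(0,\Om).
\]
Hence $\fin\not\equiv0$ in $\Om$, and so $f\not\equiv0$. Using \eqref{eq:minmax}, Proposition~\ref{prop:inner}, \eqref{eq:outer}, the two perimeter constraints and \eqref{eq:shell}, we obtain
\begin{align}
(\lambda_1(\Om)-\lambda)\int_\Om f^2\dx
&\le\En(f,\Om)+\hi\int_{\pa\Omi}f^2\dsi+\ho\int_{\pa\Omo}f^2\dsi-\lambda|\Om|\notag\\
&\le\lambda\big(|\A|-|\Om|\big)-\En(g,\Om)\le0 .\label{eq:final}
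\end{align}
This proves \eqref{eq:HW}.

Suppose now that $\lambda_1(\Om)=\lambda$. Then $f$ is a first eigenfunction of $\Om$, $|\Om|=|\A|$, and $\En(g,\Om)=0$, that is, $g\equiv1$. Near $\pa\Omo$ we have $\fo<1$, and hence $f=\phi(\beta-d)$ there. Comparing $-\Delta f=\lambda f$ with \eqref{eq:ode} and using $\phi'<0$ near $\beta$, we find
\[
\sum_{i=1}^n\frac{\kappa_i}{1-d\kappa_i}=-\Delta d=\frac{n}{\beta-d}\qquad\text{for small } d>0,
\]
where $\kappa_i$ are the principal curvatures at the nearest point of $\pa\Omo$. Expanding in $d$ gives $\sum_i\kappa_i=n/\beta$ and $\sum_i\kappa_i^2=n/\beta^2$, so every $\kappa_i$ equals $1/\beta$. Thus each component of $\pa\Omo$ is a sphere of radius $\beta$. By the perimeter constraint, $\Omo=B_\beta$ after a translation.

Extend $\phi$ to $(0,+\infty)$ as a solution of $(r^n\phi')'=-\lambda r^n\phi$. By analyticity, $f(x)=\phi(|x|)$ in the connected set $\Om\setminus\{0\}$. In $\Om\cap B_R$ we have $\fo=1$, so $f=\fin\ge\phi(\alpha)$ there. On the other hand, $\phi(r)<\phi(\alpha)$ for $r$ slightly smaller than $\alpha$, because $\phi'(\alpha)>0$. Hence $\Om$ does not meet $\pa B_r$ for such $r$. Being open and connected, $\Om$ is contained in $\A$. Since $|\Om|=|\A|$ and $\pa\Om$ is of class $C^2$, we conclude that $\Om=\A$. The converse is obvious.
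\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RN}]
Here $R=\beta$ and $\Eo=0$. The estimate \eqref{eq:final} holds with $f=\fin$ and $g=1$, and it does not use \ref{H3}. It remains to check that $\fin\not\equiv0$ in $\Om$. Otherwise $\En(\fin,\Om)=\lambda|\Om|\ge\Ei$. Proposition~\ref{prop:inner} then forces $\fin=1$ in $O\setminus\overline{\Omo}$. Such a jump across $\pa\Omo$ is impossible for a function in $H^1(O')$.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}\label{rem:open}
We have not been able to decide whether Theorem~\ref{thm:main} holds with $q=1$ for nonconvex holes when $N\ge5$, and we do not claim that $q_N$ is optimal in these dimensions. The proof itself does not extend. With $q=1$, a Taylor expansion at $R$ gives
\[
\frac{\Gamma}{(\phi'-S)^2}\to\frac{3(n-1)}{2n}\quad\text{as } r\to R,
\]
so Lemma~\ref{lem:Gamma} fails for $n\ge4$.
\end{remark}

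\begin{remark}
Outward minimality was used only to obtain \eqref{eq:Mink} for the mean convex sets $E_t$. The Minkowski inequality for all mean convex sets is open for $N\ge4$; see \cite[Section~1]{FM}. A proof of it would extend Theorem~\ref{thm:main} to mean convex $\Omo$ in every dimension.
\end{remark}

\begin{remark}
In \cite[Remark~5.2]{ABGP} it is asked whether the inequality in $\mathcal K^N_{\alpha,\beta}$, $N\ge3$, extends to negative parameters. As stated, it does not. Let $\hi,\ho<0$, and take $\Om\in\mathcal K^N_{\alpha,\beta}$ whose hole is not a ball, so that $|\pa\Omi|<|\pa B_\alpha|$. First-order perturbation of the simple Neumann eigenvalue $0$ gives
\[
\lim_{s\to0}s\lambda_1(s\Om)=\frac{\hi|\pa\Omi|+\ho|\pa\Omo|}{|\Om|}
>\frac{\hi|\pa B_\alpha|+\ho|\pa B_\beta|}{|\A|}=\lim_{s\to0}s\lambda_1(s\A).
\]
Hence $s\Om\in\mathcal K^N_{s\alpha,s\beta}$ violates \eqref{eq:HW} for small $s$.
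\end{remark}

\end{document}
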